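\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Driven interacting spin chains that never heat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a spin-$\frac12$ chain with Hamiltonian
$\sum_xh_xn_x+\Phi+V(\omega t)$. Here $\Phi$ is a classical short range
interaction, and $V$ is an arbitrary short range interaction of small size
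$\eps$, analytic and periodic or quasi-periodic in time, with any number of
Diophantine frequencies. Only the fields $h_x$ are random. We show that, with
probability at least $\exp(-\eps^cL)$, a chain of length $L$ is reduced to a
static classical Hamiltonian by a quasi-local unitary, with bounds independent
of $L$. Consequently, for every such $V$ there are bounded fields for which the
infinite chain is many-body localised and never heats. For typical fields the
light cone is almost surely sub-ballistic, with an exponent $O(\eps^c)$. No
assumption on level statistics is made.
\end{abstract}

\section{Introduction}

The question studied here is whether an extended interacting quantum system can
withstand a time-dependent force forever. Energy is not conserved, and one
expects a generic system to heat up to infinite temperature \cite{DR}. It was
predicted in \cite{PPHA,LDM,ADH} that disorder can prevent this in a
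periodically driven chain. The chain should then have a complete set of
quasi-local integrals of motion and a quasi-local Floquet Hamiltonian, a
property known as Floquet many-body localisation. For quasi-periodic driving it
is argued in \cite{LCC} that a typical disordered chain stays localised under
two frequencies, and that rare regions destroy localisation under three or more.
These arguments are not mathematical proofs.

Rigorous work on driven systems falls mainly into two groups. For a single
confined particle, stability for all times is obtained by the quantum KAM method
\cite{Bel,Com,DLSV}. Localisation is also known for a driven particle in a random
potential \cite{BW,DH}. For interacting systems of arbitrary size one has bounds
on heating at high frequency, which hold up to exponential or stretched
exponential times \cite{ADHH,MKS,EHD,GL}.

More is known without driving. Imbrie \cite{Imb} devised a KAM scheme for
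disordered spin chains, leading to localisation under an unproved assumption of
limited level attraction; see also the recent papers \cite{LLA1,LLA2}, which keep
this assumption. The unconditional result closest to ours is due to De Roeck,
Giacomin, Huveneers and Pro\'sniak \cite{DGHP}. They show that a static chain of
length $L$ is diagonalised by a quasi-local unitary with probability at least
$\exp(-\eps^cL)$, and they deduce that heat conduction is anomalous.

In the present paper we prove localisation, with a probability of the same form,
for driven chains. The number of frequencies is arbitrary and the frequencies
need not be large. The drive acts on all sites, is deterministic, and is not
required to be generic. To our knowledge this is the first proof that every weak
analytic drive of an interacting chain is compatible, for suitable bounded
fields, with localisation for all times.

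The difficulty is that $2^m$ transitions are available on $m$ sites. Denominators
of size $e^{-\mathrm{const}\cdot m}$ therefore occur at every scale, whatever the
fields are. If each is replaced by its worst value, every KAM step lowers the
spatial decay rate by a fixed amount and the iteration breaks down. It was
recognised in \cite{Imb,DGHP} that products of denominators must be estimated
jointly, with a separate integration variable for each factor, while overlapping
factors can be treated inductively. We use this idea, but we do not expand in
diagrams. We build the accumulated denominators into the weight of a norm, and
the analysis then rests on one combinatorial inequality (Lemma~\ref{lem:key}).

The plan is the following. Section~\ref{sec:main} contains the results and an
example. The iteration is described formally in Section~\ref{sec:formal}. The
bookkeeping of denominators is set up in Section~\ref{sec:records} and is used in
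Section~\ref{sec:norms} to prove convergence for non-resonant fields. The
probability of these fields is estimated in Section~\ref{sec:nonres}. The proofs
are completed in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} compares
the method with earlier ones. Two elementary estimates are left to the
appendices.

\section{Main theorem}\label{sec:main}

By an interval we mean a finite set $I$ of consecutive integers, and $|I|$ is its
cardinality. The Hilbert space of the chain on an interval $\Lambda$ has the
orthonormal basis $|\sigma\rangle$, $\sigma\in\{0,1\}^\Lambda$. Functions of
$\sigma$ are identified with diagonal operators, and $n_x$ is the function
$\sigma_x$. For $\theta\in\T^\nu=(\R/2\pi\Z)^\nu$ set
\[
H_\Lambda(\theta)=\sum_{x\in\Lambda}h_xn_x+\sum_{I\subset\Lambda}\Phi_I
+\sum_{I\subset\Lambda}V_I(\theta).
\]
Here $\Phi_I$ is a real function of $\sigma_I$, and
$V_I(\theta)=\sum_{k\in\Z^\nu}e^{ik\cdot\theta}V_{I,k}$ is a Hermitian operator
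supported in $I$. Both are given for all intervals $I\subset\Z$ and do not depend
on $h$. The propagator is defined by
\[
i\partial_tU_\Lambda(t,\theta)=H_\Lambda(\theta+t\omega)\,U_\Lambda(t,\theta),
\qquad U_\Lambda(0,\theta)=1 .
\]

Fix $\nu\ge1$, $\tau\ge0$, $\kappa>0$ and $M\ge1$. We write $|k|=\max_i|k_i|$ and
denote by $a_\star$ an absolute constant, specified in (\ref{eq:const}). We
assume that
\begin{gather*}
|\omega\cdot k|\ge M^{-1}|k|^{-\tau}\quad(k\ne0),\qquad
\sup_x\sum_{I\ni x}e^{a_\star|I|}\|\Phi_I\|\le M,\\
\sup_x\sum_{I\ni x}\sum_ke^{a_\star|I|+\kappa|k|}\|V_{I,k}\|\le\eps .
\end{gather*}
The fields $h_x$ are independent real random variables with densities bounded
by $M$.

\begin{thm}\label{thm:main}
There are an absolute constant $c>0$ and $\eps_\star(\nu,\tau,\kappa,M)>0$ such
that the following holds for $0<\eps\le\eps_\star$. For every interval $\Lambda$
there is a closed set $\Omega_\Lambda\subset\R^\Lambda$ with
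\[
\PP(\Omega_\Lambda)\ge\exp(-\eps^c|\Lambda|),
\]
and for every $h\in\Omega_\Lambda$ there are a real analytic family of unitaries
$Y(\theta)$ and real functions $E_I$ of $\sigma_I$ with these properties.

{\rm(i)} For all $t$ and $\theta$,
\[
U_\Lambda(t,\theta)=Y(\theta+t\omega)^*e^{-itD}Y(\theta),\qquad
D=\sum_{x\in\Lambda}h_xn_x+\sum_{I\subset\Lambda}(\Phi_I+E_I),
\]
and $\sup_x\sum_{I\ni x}e^{|I|}\|E_I\|\le\eps^c$.

{\rm(ii)} Extend $Y(\theta)$ by the identity outside $\Lambda$. Let $O$ be
supported in an interval $I\subset\Z$ and let $\rho\ge0$ be an integer. Then each
of $Y(\theta)OY(\theta)^*$ and $Y(\theta)^*OY(\theta)$ differs by at most
$\eps^ce^{|I|-\rho}\|O\|$ from an operator supported within distance $\rho$ of
$I$. For $\rho=0$ this operator may be taken to be $O$.
\end{thm}

In the next two theorems $c$ is the same and $\eps\le\eps_\star$. The first
concerns the infinite chain with well chosen fields.

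\begin{thm}\label{thm:infinite}
Let $B_x\subset\R$, $x\in\Z$, be arbitrary closed segments of length $1/M$. There
is a sequence $h\in\prod_xB_x$ for which {\rm(i)} and {\rm(ii)} hold for all
intervals $\Lambda$. For this sequence,
\begin{equation}\label{eq:noheat}
\|U_\Lambda(t,\theta)^*n_xU_\Lambda(t,\theta)-n_x\|\le6\eps^c
\qquad\text{for all }\Lambda,\ x\in\Lambda,\ t\in\R,\ \theta\in\T^\nu .
\end{equation}
\end{thm}

The second concerns typical fields.

\begin{thm}\label{thm:cone}
Almost surely there is $N_0$ such that, for all $N\ge N_0$, all intervals
$\Lambda\supset[0,N]$, all $t$ and $\theta$, and all operators $O$ and $O'$
supported in $\Lambda\cap(-\infty,0]$ and $\Lambda\cap[N,\infty)$ respectively,
\[
\big\|[\,U_\Lambda(t,\theta)^*OU_\Lambda(t,\theta),O'\,]\big\|
\le|t|\,N^{-\eps^{-c}/20}\,\|O\|\,\|O'\| .
\]
\end{thm}

\begin{rems*}
1) The operators $Y(\theta)^*n_xY(\theta)$ form a complete commuting family of
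quasi-local integrals of motion, in the sense appropriate to driven systems
\cite{LCC}. If $\nu=1$ and $T=2\pi/\omega$, then $U_\Lambda(T,0)=e^{-iTH_F}$ with
the quasi-local Floquet Hamiltonian $H_F=Y(0)^*DY(0)$.

2) At infinite temperature $n_x$ has mean $\frac12$. By (\ref{eq:noheat}), a
chain started in a basis state never comes close to this value at any site.

3) Theorem~\ref{thm:cone} says that in time $t$ a signal travels a distance of
order at most $t^{20\eps^c}$. In particular, the Lieb--Robinson velocity is zero.

4) We do not prove that a \emph{typical} infinite chain is localised. According
to \cite{LCC} this should be false for $\nu\ge3$. There is no conflict with
Theorem~\ref{thm:infinite}, whose sequences contain no resonant regions.
\end{rems*}

As an illustration take, with the Pauli matrices $\mathsf X,\mathsf Y,\mathsf Z$,
the driven random field XXZ chain
\[
\sum_x\Big(h_xn_x+J\,\mathsf Z_x\mathsf Z_{x+1}
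+g\,(\mathsf X_x\mathsf X_{x+1}+\mathsf Y_x\mathsf Y_{x+1})
+g\sum_{i=1}^\nu\cos(\omega_it)\,\mathsf X_x\Big),
\]
with $h_x$ uniform in $[0,1]$. The three theorems apply for every $J$ and every
Diophantine $\omega$ once $|g|$ is small. If $\nu=1$, every $\omega>0$ is allowed.

\section{Formal iterative procedure}\label{sec:formal}

We make no attempt to optimise the constants, and we fix
\begin{equation}\label{eq:const}
\begin{gathered}
C_1=120,\qquad C_0=10^4,\qquad\gamma=10^8,\qquad a_\star=3\gamma+2,\\
c=\frac1{8\gamma},\qquad b=2\nu+2\tau+6 .
\end{gathered}
\end{equation}
The scales are
\[
m_j=\Big(\frac32\Big)^jm_0,\qquad m_0=\frac1{2\gamma}\ln\frac1\eps ,
\]
so that $\eps^c=e^{-m_0/4}$. Throughout, $m_0$ is taken sufficiently large,
depending only on $\nu,\tau,\kappa,M$. This determines $\eps_\star$.

For a finite set $X\subset\Z$ let $[X]$ be the smallest interval containing $X$,
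with $[\emptyset]=\emptyset$. Let $s_j(X)$ be the Lebesgue measure of
$X+[0,m_j/20]\subset\R$, and set
\[
p_j(X)=\big(m_j-s_j(X)\big)_+ .
\]
We call $X$ \emph{$j$-active} if $s_j(X)<m_{j+1}$ and $|[X]|\le m_j^2$.

\begin{lem}\label{lem:geom}
Write $m=m_j$.

{\rm(a)} A $j$-active set is covered by at most $30$ intervals of at most $m/9$
sites each.

{\rm(b)} If $X\ne\emptyset$ then $\diam X\ge s_j(X)-m/20$.

{\rm(c)} $s_{j+1}\ge s_j$ and $p_{j+1}\ge p_j$.

{\rm(d)} Let $\lambda=|[X_1]\cap[X_2]|$ and $q=p_j(X_1)+p_j(X_2)+2\lambda$. Then
\[
p_{j+1}(X_1\triangle X_2)\le\big(q-\tfrac25m\big)_+ .
\]
\end{lem}

\begin{proof}
Put $r=m/20$. A maximal subset of $X$ with mutual distances at least $r$ has at
most $s_j(X)/r<30$ points, which gives (a). Part (b) is clear. For
$X\ne\emptyset$ we have $s_j(X)=r+\sum\min\{g,r\}$, where $g$ runs over the
distances between consecutive points. Hence $s_j\le s_{j+1}\le\frac32s_j$, and (c)
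follows.

The sets $X_1+[0,r]$ and $X_2+[0,r]$ intersect in measure at most $\lambda+r$.
Removing $X_1\cap X_2$ from $X_1\cup X_2$ lowers $s_j$ by at most $\lambda+r$.
Thus
\[
s_j(X_1\triangle X_2)\ge s_j(X_1)+s_j(X_2)-2(\lambda+r)\ge\tfrac{19}{10}m-q,
\]
and this implies (d).
\end{proof}

Let $\sigma^X$ be the configuration $\sigma$ with the spins in $X$ reversed, and
let $T_X|\sigma\rangle=|\sigma^X\rangle$. A \emph{potential} on $\Lambda$ is a
family $F=(f_{I,X,k})$, where $I\subset\Lambda$ is an interval, $X\subset I$,
$k\in\Z^\nu$, and $f_{I,X,k}$ is a function of $\sigma_I$. It represents the
operator
\[
F(\theta)=\sum_{I,X,k}e^{ik\cdot\theta}\,T_X\,f_{I,X,k}.
\]
The commutator of two potentials is again a potential. Two terms $f_1,f_2$ with
$I_1\cap I_2\ne\emptyset$ contribute
\begin{equation}\label{eq:comm}
f_1(\sigma^{X_2})f_2(\sigma)-f_2(\sigma^{X_1})f_1(\sigma)
\end{equation}
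to the index $(I_1\cup I_2,\,X_1\triangle X_2,\,k_1+k_2)$.

At the beginning of step $j$ the Hamiltonian is $D_j+F_j(\theta)$, with $D_j$
diagonal and static. We start from $D_0=\sum h_xn_x+\sum\Phi_I$ and $F_0=V$. Split
\[
F_j=E^j+F_j'+F_j''.
\]
Here $E^j$ consists of the terms $E^j_I:=f_{I,\emptyset,0}$. The part $F'_j$
consists of the terms with $X$ $j$-active, $|k|\le m_j^2$ and
$(X,k)\ne(\emptyset,0)$. The part $F_j''$ is the rest. Set $D_{j+1}=D_j+E^j$ and
$G^j_J=\Phi_J+\sum_{i\le j}E^i_J$. For an interval $I\supset X$ define the
denominator
\begin{equation}\label{eq:den}
d^j_I(X,k,\sigma)=\omega\cdot k+\sum_{x\in X}(1-2\sigma_x)h_x
+\sum_{J\subset I}\big(G^j_J(\sigma^X)-G^j_J(\sigma)\big).
\end{equation}
Only intervals $J$ meeting $X$ contribute.

The generator $A_j$ is obtained by dividing each term of $F_j'$ by $d^j_\Lambda$,
and we write it as a potential in the following way. If $X=\emptyset$, the
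denominator is the number $\omega\cdot k$ and the term keeps its index. If
$[X]=[\alpha,\beta]$, put $I_{l,l'}=[\alpha-l,\beta+l']$ and
$d_{l,l'}=d^j_{I_{l,l'}}$, for those $l,l'\ge0$ with $I_{l,l'}\subset\Lambda$.
Then $1/d^j_\Lambda=\sum_{l,l'}g_{l,l'}$, where
\begin{equation}\label{eq:g}
g_{l,l'}=\frac1{d_{l,l'}}-\frac1{d_{l-1,l'}}-\frac1{d_{l,l'-1}}+\frac1{d_{l-1,l'-1}}
\end{equation}
and fractions with a negative index are omitted. We assign $f_{I,X,k}\,g_{l,l'}$
to the index $(I\cup I_{l,l'},X,k)$.

By construction, $[-i\omega\cdot\partial_\theta+D_{j+1},A_j]=F'_j$. Expanding in
commutators, we find
\[
e^{A_j}\big(-i\omega\cdot\partial_\theta+D_j+F_j\big)e^{-A_j}
=-i\omega\cdot\partial_\theta+D_{j+1}+F_{j+1},
\]
where
\begin{equation}\label{eq:next}
F_{j+1}=F''_j+\sum_{n\ge1}\frac1{n!}\,\ad_{A_j}^{\,n}
\Big(F_j''+\frac n{n+1}F_j'\Big).
\end{equation}

Two properties follow by induction, as long as the denominators do not vanish and
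the series converge. First, let $h$ be real. Since
$d^j_I(X,-k,\sigma^X)=-d^j_I(X,k,\sigma)$, the terms with a given $I$ add up to a
Hermitian operator in $F_j$ and to an anti-Hermitian one in $A_j$. In particular
$E^j_I$ is real. Second, no operation shrinks an interval. Hence \emph{a term with
interval $I$ depends only on $h_I$ and is the same for all $\Lambda\supset I$}.

\section{Records of small denominators}\label{sec:records}

A \emph{word} assigns an element of $\{0,1\}^2$ to each site. The transition
$\sigma\to\sigma^X$ has the word $w(X,\sigma):x\mapsto(\sigma_x,\sigma^X_x)$.

\begin{defn*}
A \emph{node} $u$ consists of a step $j$, a $j$-active set $X_u$ with
$s_j(X_u)>\frac{19}{20}m_j$, a configuration $\sigma$ on $[u]:=[X_u]$, and an
endpoint $x_u$ of $[u]$, called its \emph{mark}. We write $m_u=m_j$, and $w_u$ for
the word $w(X_u,\sigma)$ on $[u]$.
\end{defn*}

By Lemma~\ref{lem:geom}(b), $\diam X_u>\frac9{10}m_u$. Note also that
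$x_u\in X_u$.

\begin{defn*}
A finite set $\UU$ of nodes is a \emph{packing} if it has the following
properties.

(P1) There are three words $w^-,w^0,w^+$, common to all nodes, and each $[u]$ is
divided into three consecutive intervals, called its left end, core and right
end. The ends have at most $m_u/20$ sites each and may be empty. On these three
intervals $w_u$ agrees with $w^-$, $w^0$ and $w^+$ respectively.

(P2) Distinct nodes satisfy $|x_u-x_v|\ge\frac14\min\{m_u,m_v\}$.

(P3) Distinct nodes of the same step satisfy $|[u]\cap[v]|\le m_u/10$.

A packing is a \emph{record} of $(X,\sigma)$ if all $[u]$ lie in $[X]$, and (P1)
holds with $w^0=w(X,\sigma)$ and with divisions such that:

(P4) Each mark $x_u$ is at distance at least $m_u/2$ from both endpoints of
$[X]$. If the left (right) end of $u$ is non-empty, then $[u]$ is at distance at
least $m_u/2$ from the left (right) endpoint of $[X]$.
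\end{defn*}

Subsets of packings are packings. The two ends of a node contribute at most
$m_u/5$ to $s_j(X_u)$, so the core meets $X_u$. Therefore
\begin{equation}\label{eq:live}
[u]\cap X\ne\emptyset\quad\text{for every node $u$ in a record of }(X,\sigma).
\end{equation}

Suppose now that we are given \emph{weights} $W_i(X,\sigma)\ge0$ for the
$i$-active sets $X\subset\Lambda$. They are required to depend on $\sigma$ only
through $\sigma_{[X]}$ and to vanish for $X=\emptyset$. Later $e^{-W_i}$ will be
the size of a denominator. Each node $u$ then has a weight $W(u)$, and we put
$W(\UU)=\sum_{u\in\UU}W(u)$. We impose two conditions.

\smallskip
(N1) $W_i(X,\sigma)\le C_1m_i$.

(N2) $W(\UU)\le C_0|J|$ whenever $J\subset\Lambda$ is an interval and $\UU$ is a
packing with all $[u]\subset J$.
\smallskip

\noindent We say that they hold \emph{before step $j$} if they hold for all
weights and nodes of steps $i<j$. Define
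\[
R_j(X,\sigma)=3\max\big\{W(\UU):\ \UU\text{ is a record of }(X,\sigma)
\text{ with nodes of steps}<j\big\}.
\]
This function depends on $\sigma$ only through $\sigma_{[X]}$. It is
non-decreasing in $j$, and $R_0=0$, $R_j(\emptyset,\sigma)=0$.

\begin{lem}\label{lem:local}
Assume {\rm(N1)} and {\rm(N2)} before step $j+1$. Let $\UU$ be a packing in
$\Lambda$ with nodes of steps $\le j$, let $J\subset\Z$ be an interval, and let
$\mu>0$. The nodes $u\in\UU$ with $m_u\le\mu$ and $[u]\cap J\ne\emptyset$ have
total weight at most $C_0(|J|+\mu)$.
\end{lem}

\begin{proof}
The nodes contained in $J$ weigh at most $C_0|J|$. Each of the others contains an
endpoint of $J$. A node containing a given site extends by more than
$\frac9{20}m_u$ on at least one side of it. By (P3), at most two nodes of each step
contain that site. The others therefore weigh at most
$4C_1\sum_{m_i\le\mu}m_i\le12C_1\mu\le C_0\mu$.
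\end{proof}

Let $X$ be $j$-active. Applying Lemma~\ref{lem:local} to the intervals of
Lemma~\ref{lem:geom}(a), and using (\ref{eq:live}) and (N1), we get
\begin{equation}\label{eq:Ractive}
R_j(X,\sigma)+3W_j(X,\sigma)\le3\,(34C_0+C_1)\,m_j\le105\,C_0m_j .
\end{equation}

The next lemma is the central point. In a product of two terms, either there is
enough gain to pay for the denominators involved, or the two records can be
joined.

\begin{lem}\label{lem:key}
Assume {\rm(N1)} and {\rm(N2)} before step $j+1$. Let $X_1,X_2\subset\Lambda$ with
$X_1$ $j$-active. Put $X=X_1\triangle X_2$ and $\lambda=|[X_1]\cap[X_2]|$, and let
$(\sigma_1,\sigma_2)$ be either $(\sigma^{X_2},\sigma)$ or $(\sigma,\sigma^{X_1})$.
Then
\begin{equation}\label{eq:key}
R_j(X_1,\sigma_1)+3W_j(X_1,\sigma_1)+R_{j+1}(X_2,\sigma_2)
\le R_{j+1}(X,\sigma)+\Gamma,
\end{equation}
where $\Gamma=\gamma\big(p_j(X_1)+p_j(X_2)-p_{j+1}(X)\big)+3\gamma\lambda$.
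\end{lem}

\begin{proof}
Write $m=m_j$ and let $q$ be as in Lemma~\ref{lem:geom}(d). That lemma gives
\[
\Gamma\ge\gamma\min\{q,\tfrac25m\}+\gamma\lambda .
\]
Let $\UU_1$ and $\UU_2$ be records that realise $R_j(X_1,\sigma_1)$ and
$R_{j+1}(X_2,\sigma_2)$. For either order of the factors, $w(X,\sigma)$ agrees with
$w(X_1,\sigma_1)$ outside $X_2$ and with $w(X_2,\sigma_2)$ outside $X_1$.

\emph{Case 1: $q\ge m/20$.} Then $\Gamma\ge500\,C_0m$. Remove from $\UU_2$ the
nodes $u$ for which $[u]$ meets $X_1$. If $X\ne\emptyset$, remove also those for
which $[u]$ comes within distance $m$ of an endpoint of $[X]$. By
Lemmas~\ref{lem:geom}(a) and \ref{lem:local}, the weight removed is at most
$34C_0m+7C_0m$.

By (\ref{eq:live}), every remaining node meets $X_2\setminus X_1\subset X$. It thus
lies in $[X]$, at distance more than $m$ from both endpoints. On it the word $w^0$
has not changed. So the remaining nodes form a record of $(X,\sigma)$, which is
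empty if $X=\emptyset$. Together with (\ref{eq:Ractive}), this shows that the left
side of (\ref{eq:key}) exceeds $R_{j+1}(X,\sigma)$ by at most $(105+123)C_0m<\Gamma$.

\emph{Case 2: $q<m/20$.} Then $s_j(X_i)>\frac{19}{20}m$ and
$\diam X_i>\frac9{10}m$ for $i=1,2$, while $\lambda<m/40$. Write
$[X_i]=[\alpha_i,\beta_i]$ and $Z=[X_1]\cap[X_2]$. Neither interval contains the
other. By reflection symmetry we may suppose that $X_1$ is on the left. Then
\begin{equation}\label{eq:straight}
[X]=[\alpha_1,\beta_2],\quad\alpha_2-\alpha_1>\frac m2,\quad
\beta_2-\beta_1>\frac m2,\quad\beta_1-\alpha_2<\lambda .
\end{equation}

Call a node \emph{large} if $m_u>40\lambda$. If $Z=\emptyset$, all nodes are large.
Remove from $\UU_1$ and $\UU_2$ the nodes that are not large and come within
distance $40\lambda$ of $Z$. By Lemma~\ref{lem:local}, the weight removed is at
most $2C_0(81\lambda+40\lambda)\le\gamma\lambda/3$. Then add the node $u_*$ of step
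$j$ given by $X_1$, $\sigma_1$ and the mark $\beta_1$. It is large, and for the
moment we give it empty ends. It suffices to show that the resulting set is a
record of $(X,\sigma)$.

(P1). Let $u$ be $u_*$ or a remaining node of $\UU_1$, and suppose that $[u]$ meets
$Z$. Then $u$ is large, and $[u]$ is at distance less than $\lambda<m_u/40$ from
$\beta_1$. By (P4) its right end is empty. Its left end does not meet $Z$, because
$\diam X_u>\frac9{10}m_u$. Hence $w_u=w(X_1,\sigma_1)$ on $[u]\cap Z$, and we
declare $[u]\cap Z$ to be the right end of $u$. In the same way, for a remaining
node $v\in\UU_2$ meeting $Z$, we declare $[v]\cap Z$ to be its left end. On
$[X_i]\setminus Z$ we keep the words $w^\pm$ of $\UU_i$. On $Z$ we put
$w^+=w(X_1,\sigma_1)$ and $w^-=w(X_2,\sigma_2)$. All cores now avoid $Z$, so (P1)
holds with $w^0=w(X,\sigma)$.

(P2). Let $u\in\UU_1$ and $v\in\UU_2$ be remaining nodes. By (P4),
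$x_u\le\beta_1-m_u/2$ and $x_v\ge\alpha_2+m_v/2$. Thus
\[
x_v-x_u>\tfrac12(m_u+m_v)-\lambda ,
\]
which is enough if one of them is large. Otherwise they lie on opposite sides of
$Z$, at distances from it greater than $m_u$ and $m_v$. The new mark $\beta_1$ is
at distance at least $m_u/2$ from $x_u$. Its distance from $x_v$ is at least
$m_v/2-\lambda\ge m_v/4$ if $v$ is large, and exceeds $m_v$ if not.

(P3). Nodes from the two sides can meet only inside $Z$, and only if both are
large. The step of $u_*$ does not occur in $\UU_1$.

(P4). The old conditions persist, since $[X]\supset[X_1]\cup[X_2]$. The conditions
for the new mark and the new ends follow from (\ref{eq:straight}) and
$\diam X_1>\frac9{10}m$.
\end{proof}

\section{Choice of the norms and convergence}\label{sec:norms}

We work with norms of Schur--Holmgren type whose weights change from step to step,
and we let the control of the dependence on parameters deteriorate along the
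iteration, as in \cite{DLSV}. The spatial weights are those usual for
interactions, cf.\ \cite{ADHH}. Set
\begin{gather*}
\eta_j=m_j^{-1/2},\qquad\delta_j=e^{-C_1m_j},\qquad\zeta_j=m_j^{-b-2},\\
a_0=3\gamma+1,\quad a_{j+1}=a_j-2\eta_j,\qquad
\kappa_0=\kappa,\quad\kappa_{j+1}=\kappa_j-2\eta_j .
\end{gather*}
Then $a_j\ge3\gamma$ and $\kappa_j\ge\kappa/2$ for all $j$.

\begin{defn*}
A vector $h\in\R^\Lambda$ belongs to $\NN_j(\Lambda)$ if there are weights $W_i$,
$i<j$, which satisfy (N1) and (N2) before step $j$, and such that
\begin{equation}\tag{N0}
|d^i_I(X,k,\sigma)|\ge\tfrac34\,e^{-W_i(X,\sigma)}
\end{equation}
for all $i<j$, all non-empty $i$-active $X$, all $|k|\le m_i^2$, all $\sigma$, and
all intervals $I$ with $X\subset I\subset\Lambda$.
\end{defn*}

The definition is recursive. By Proposition~\ref{prop:kam} below, the conditions
before step $i$ ensure that $d^i_I$ is defined. In particular
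$\NN_0(\Lambda)=\R^\Lambda$.

Fix $h\in\NN_j(\Lambda)$ and a corresponding choice of weights. For a potential
that depends holomorphically on a complex vector $h'$ near $h$, put
\[
\|F\|_{a,\kappa',p,R}=\sup_x\sum_{I\ni x}\sum_{X,k}
e^{a|I|+\kappa'|k|+\gamma p(X)}
\sup_{\sigma,h'}e^{-R(X,\sigma)}|f_{I,X,k}(\sigma;h')| .
\]
We write $\|F\|_j=\|F\|_{a_j,\kappa_j,p_j,R_j}$, with $h'$ ranging over the
polydisc $|h'-h|_\infty<\delta_j$.

\begin{prop}\label{prop:kam}
If $h\in\NN_j(\Lambda)$, then $F_j$ is defined and holomorphic for
$|h'-h|_\infty<\delta_j$, and $\|F_j\|_j\le\zeta_j$. In particular,
\begin{equation}\label{eq:E}
\sup_x\sum_{J\ni x}e^{a_j|J|}\sup_{\sigma,h'}|E^j_J|\le\zeta_je^{-\gamma m_j}.
\end{equation}
If $h\in\NN_{j+1}(\Lambda)$, then for $F=A_j$ and for $F=F_j$ we have, at $h'=h$,
\begin{equation}\label{eq:plain}
\sup_x\sum_{I\ni x}\sum_{X,k}e^{2|I|+\kappa|k|/2}\sup_\sigma|f_{I,X,k}|\le e^{-m_j}.
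\end{equation}
\end{prop}

\begin{proof}
Estimate (\ref{eq:E}) follows from $\|F_j\|_j\le\zeta_j$, because
$R_j(\emptyset,\sigma)=0$ and $p_j(\emptyset)=m_j$. We prove the bound on $F_j$ by
induction. An interval $I$ has $2^{|I|}$ subsets, so
$\|V\|_0\le e^{\gamma m_0}\eps=e^{-\gamma m_0}\le\zeta_0$.

Now let $h\in\NN_{j+1}(\Lambda)$ and assume the bound up to step $j$. Write $m=m_j$
and $\eta=\eta_j$. From here on $|h'-h|_\infty<\delta_{j+1}$.

\emph{The denominators.} By (\ref{eq:E}) and the Schwarz lemma, passing from $h$ to
$h'$ changes $d^j_I$ by at most
\[
|X|\,\delta_{j+1}\Big(1+4\sum_{i\le j}\zeta_ie^{-\gamma m_i}\delta_i^{-1}\Big)
\le2m^2\delta_{j+1}\le\tfrac14e^{-C_1m}.
\]
So (N0) and (N1) give $|d^j_I|\ge\frac12e^{-W_j(X,\sigma)}$ on the polydisc, for
$X\ne\emptyset$.

\emph{The generator.} By (\ref{eq:E}),
$\sum_{J\ni x}e^{a_j|J|}\sup|G^j_J|\le M+1$. For $X\ne\emptyset$ we apply
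Lemma~\ref{lem:inverse} of Appendix~A. We let $e_{l,l'}$ collect those terms of the
last sum in (\ref{eq:den}) for which $J$ meets $X$ and $J\cup[X]=I_{l,l'}$. Such
$J$ satisfy $l+l'\le|J|$, so we may take $a=a_j$ and $B=2m^2(M+1)$. This yields
\[
|g_{l,l'}|\le8e^{3W_j(X,\sigma)}\,\hat g_{l,l'},\qquad
\sum_{l,l'}e^{a_j(l+l')}\hat g_{l,l'}\le2(1+B)^2,
\]
with $\hat g_{l,l'}$ independent of $\sigma$ and $h'$. If $x\in I'=I\cup I_{l,l'}$,
then
\[
e^{(a_j-\eta)|I'|}\le e^{-\eta|x-\min I|}\,e^{a_j|I|}\,e^{a_j(l+l')} .
\]
Summing over $\min I$ costs a factor $3/\eta$. For $X=\emptyset$ we use
$|\omega\cdot k|^{-1}\le Mm^{2\tau}$. Altogether,
\begin{equation}\label{eq:A}
\|A_j\|_{a_j-\eta,\,\kappa_j,\,p_j,\,R_j+3W_j}\le m^b\zeta_j .
\end{equation}

\emph{The commutators.} Let $G$ be a potential, $3\gamma\le a\le a_j-\eta$ and
$0<\delta<1$. We claim that
\begin{equation}\label{eq:AG}
\|[A_j,G]\|_{a-\delta,\,\kappa_j,\,p_{j+1},\,R_{j+1}}
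\le\frac4{e\delta}\,m^b\zeta_j\,\|G\|_{a,\,\kappa_j,\,p_j,\,R_{j+1}} .
\end{equation}
Consider either of the two products in (\ref{eq:comm}). We have
\[
a|I_1\cup I_2|\le a|I_1|+a|I_2|-3\gamma\,|[X_1]\cap[X_2]| .
\]
Combined with Lemma~\ref{lem:key}, this shows that the weight
\[
\exp\big(a|I_1\cup I_2|+\kappa_j|k_1+k_2|+\gamma p_{j+1}(X)-R_{j+1}(X,\sigma)\big)
\]
is at most the product of the weights of the two factors, each taken at the
configuration on which that factor acts. Now (\ref{eq:AG}) follows from
(\ref{eq:A}) and Lemma~\ref{lem:sum} of Appendix~B.

Since $p_{j+1}\ge p_j$, we may iterate (\ref{eq:AG}) $n$ times with
$\delta=\eta/n$. Using $R_j\le R_{j+1}$ and $n^n\le e^nn!$, we bound the series in
(\ref{eq:next}), in the norm $\|\cdot\|_{j+1}$, by
\[
\zeta_j\sum_{n\ge1}\big(4m^b\zeta_j/\eta\big)^n\le8m^{-3/2}\zeta_j .
\]
The convergence is uniform in $h'$, so $F_{j+1}$ is holomorphic.

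\emph{The terms left in place.} A term of $F_j''$ is of one of two kinds. If
$s_j(X)\ge m_{j+1}$, then $p_{j+1}(X)=0$ and $|I|\ge m$. Otherwise $|I|+|k|>m^2$,
while $p_{j+1}(X)\le\frac32m$. In both cases the decrease of $a_j$ and $\kappa_j$
lowers the weight by a factor at most $e^{-2\sqrt m}$. Consequently
\[
\|F_{j+1}\|_{j+1}\le\big(e^{-2\sqrt m}+8m^{-3/2}\big)\zeta_j\le\zeta_{j+1}.
\]

It remains to prove (\ref{eq:plain}). By Lemma~\ref{lem:geom}(b), every term
satisfies $|I|+p_j(X)\ge\frac{19}{20}m$. For $A_j$ we combine this with
(\ref{eq:A}) and (\ref{eq:Ractive}). For $F_j$ we combine it with
$R_j\le3C_0|I|$, which follows from (N2).
\end{proof}

\section{Set of non-resonant fields}\label{sec:nonres}

We first extend the functions $E^j_J$ to all fields. Apply
Proposition~\ref{prop:kam} to the chain $J$. On $\NN_j(J)\subset\R^J$, for each
$\sigma$, the function $E^j_J$ is real and bounded by $\zeta_je^{-3\gamma|J|}$. It is
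also Lipschitz for $|\cdot|_\infty$, with constant
\[
2\zeta_je^{-\gamma m_j}\delta_j^{-1}e^{-3\gamma|J|}\le2\zeta_je^{-3\gamma|J|}.
\]
Indeed, for two points at distance less than $\delta_j$ this is the Schwarz lemma,
and for more distant points it follows from (\ref{eq:E}). By McShane's theorem
\cite{McS}, a real Lipschitz function on a subset of a metric space extends to the
whole space with the same constant. After truncating the values, we obtain an
extension $\tilde E^j_J$ to $\R^J$ with the same two bounds. If $\NN_j(J)$ is empty
we take $\tilde E^j_J=0$.

The function $\tilde G^j_J=\Phi_J+\sum_{i\le j}\tilde E^i_J$ is then bounded by
$(M+1)e^{-3\gamma|J|}$ and has Lipschitz constant at most $e^{-3\gamma|J|}$. Let
$\tilde d^j_I$ be given by (\ref{eq:den}), with $\tilde G$ in place of $G$ and with
the sum restricted to $|J|\le m_j$. For a $j$-active set $X$ and any $\ell\ge1$,
\begin{equation}\label{eq:tail}
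\sum_{|J|>\ell}\big|\tilde G^j_J(\sigma^X)-\tilde G^j_J(\sigma)\big|
\le2m_j^2(M+1)e^{-\gamma\ell}.
\end{equation}

In the rest of this section $\Lambda$ is either an interval or $\Z$. We now make a
definite choice of the weights. For a non-empty $j$-active set $X\subset\Lambda$,
let
\begin{equation}\label{eq:W}
e^{-W_j(X,\sigma)}=\min\Big\{1,\ \min_{I,k,\sigma'}|\tilde d^j_I(X,k,\sigma')|\Big\}.
\end{equation}
The minimum runs over $|k|\le m_j^2$, over intervals $I$ with
$X\subset I\subset\Lambda$, and over configurations $\sigma'$ equal to $\sigma$ on
$[X]$. It involves only finitely many different functions. Hence $e^{-W_j}$ is
continuous in $h$. It depends on $h$ and $\sigma$ only at the sites of
\[
S_j(X)=\{y\in\Lambda:\dist(y,X)<m_j\}.
\]
By Lemma~\ref{lem:geom}(a), $S_j(X)$ is covered by $30$ intervals of at most
$\frac{19}9m_j$ sites each. In particular $|S_j(X)|\le64m_j$.

Let $\Omega_\Lambda$ be the set of $h\in\R^\Lambda$ for which the weights
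(\ref{eq:W}) satisfy (N1) and (N2) at all steps. This set is closed.

\begin{lem}\label{lem:good}
If $h\in\Omega_\Lambda$, then $h_J\in\NN_j(J)$ for all $j$ and all intervals
$J\subset\Lambda$.
\end{lem}

\begin{proof}
We show by induction on $j$ that the weights (\ref{eq:W}) will do. Suppose that
this is known up to $j$. Then $\tilde G^j_J=G^j_J$ at $h$ for all
$J\subset\Lambda$. By (\ref{eq:tail}) and (N1),
\[
|d^j_I-\tilde d^j_I|\le\tfrac14e^{-C_1m_j}\le\tfrac14e^{-W_j}.
\]
This gives (N0) at step $j$.
\end{proof}

\begin{lem}\label{lem:one}
Let $X$ be $j$-active and $x\in X$. Denote by $\PP_x$ and $\EE_x$ the probability
and expectation in $h_x$ alone. Uniformly in the other fields and in $\sigma$,
\[
\PP_x\big(W_j(X,\sigma)>t\big)\le m_j^{2\nu+3}e^{-t/2}\quad(t\ge0),\qquad
\EE_x\,e^{W_j(X,\sigma)/4}\le m_j^b .
\]
\end{lem}

\begin{proof}
Write $m=m_j$ and $\ell=\lceil(t+3\ln m)/\gamma\rceil$. By (\ref{eq:tail}),
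omitting the intervals with $|J|>\ell$ changes $\tilde d^j_I$ by at most $e^{-t}$.
After this omission, only $2\ell$ spins outside $[X]$ matter. The minimum in
(\ref{eq:W}) then involves at most
\[
(m+1)^2(2m^2+1)^\nu\,4^\ell
\]
functions, and $4^\ell\le4(m^3e^t)^{1/10}$. Each of them has the form
$\pm h_x+\varphi(h_x)$, where $\varphi$ has Lipschitz constant at most
$2\sum_{n\ge1}ne^{-3\gamma n}\le\frac12$. Its modulus is below $2e^{-t}$ with
probability at most $8Me^{-t}$. This proves the first bound, and the second follows
by integration.
\end{proof}

\begin{lem}\label{lem:many}
For an interval $J\subset\Lambda$, the probability that some packing with all
$[u]\subset J$ has $W(\UU)>C_0|J|$ is at most $e^{-|J|}$.
\end{lem}

\begin{proof}
Only steps with $m_j\le2|J|$ can occur. For each of them divide $J$ into at most
$6|J|/m_j$ blocks of diameter less than $m_j/4$. By (P2), a block contains at most
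one mark of step $j$. A packing is determined by the following data:
\begin{itemize}
\item the three words on $J$;
\item for each step and each block, either no node, or the mark, the other
endpoint and the lengths of the two ends of one node.
\end{itemize}
There are at most $m_j^6$ choices for each block. Since $\sum_jm_j^{-1}\ln m_j$ is
as small as we like, there are at most $64^{|J|}e^{|J|}$ packings. For the same
reason, each packing satisfies
\begin{equation}\label{eq:prod}
\prod_{u\in\UU}m_u^b\le e^{|J|}.
\end{equation}

Fix a packing and list its nodes in order of non-increasing step. The weight
$W(u)$ depends only on the fields in a set $S_u$ covered by $30$ intervals of at
most $\frac{19}9m_u$ sites. The marks of $u$ and of the nodes preceding it are at
least $m_u/4$ apart, so at most $270$ of them lie in $S_u$. One of these is $x_u$.
Going through the list, we can therefore colour the nodes with $270$ colours in
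such a way that $x_v\notin S_u$ whenever $v$ precedes $u$ and has the same colour.

Let $v_1,v_2,\dots$ be the nodes of one colour, in order. Among their weights only
$W(v_1)$ depends on the field at $x_{v_1}$. We integrate over this field using
Lemma~\ref{lem:one}, and then continue with $v_2$, and so on. This gives
\[
\EE\prod_ie^{W(v_i)/4}\le\prod_im_{v_i}^b .
\]
H\"older's inequality over the colours and (\ref{eq:prod}) now yield
$\EE\,e^{W(\UU)/1080}\le e^{|J|}$. By Markov's inequality, the probability in
question is at most
\[
\exp\big((\ln64+2-C_0/1080)|J|\big)\le e^{-|J|}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:measure}
If $\Lambda$ is an interval, then $\PP(\Omega_\Lambda)\ge\exp(-\eps^c|\Lambda|)$. If
$B_x$ are closed segments of length $1/M$, then $\Omega_\Z$ meets $\prod_xB_x$.
\end{prop}

\begin{proof}
We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} in the following form. Let
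finitely many events $Q$ be given, each determined by the independent variables
indexed by a set $S(Q)$. Suppose that numbers $y_Q\in[0,1)$ satisfy
\[
\PP(Q)\le y_Q\prod_{Q':\,S(Q')\cap S(Q)\ne\emptyset}(1-y_{Q'}).
\]
Then with probability at least $\prod_Q(1-y_Q)$ none of the events occurs.

The complement of $\Omega_\Lambda$ is a countable union of events of two kinds.

The first kind is the failure of (N1) for given $j$ and $X$, and some $\sigma$.
Here $|S(Q)|\le64m_j$, and Lemma~\ref{lem:one} gives
\[
\PP(Q)\le2^{64m_j}m_j^{2\nu+3}e^{-60m_j}\le e^{-15m_j}.
\]
We take $y_Q=e^{-10m_j}$. By Lemma~\ref{lem:geom}(a), a given site belongs to
$S(Q)$ for at most $(3m_j^2)^{30}2^{30m_j/9}\le e^{3m_j}$ events of step $j$.

The second kind is the failure of (N2) for a given $J$. This is possible only if
$|J|>\frac9{10}m_0$. We may take for $S(Q)$ the sites within distance $2|J|$ of
$J$, so that $|S(Q)|\le5|J|$. By Lemma~\ref{lem:many}, $\PP(Q)\le e^{-|J|}$. We
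take $y_Q=e^{-|J|/2}$.

With these choices, for every event $Q$ and every site $x$,
\[
\PP(Q)\le y_Qe^{-|S(Q)|/100},\qquad
2\sum_{Q:\,x\in S(Q)}y_Q\le e^{-m_0/4}=\eps^c\le\frac1{100}.
\]
Since $1-y\ge e^{-2y}$ for $0\le y\le\frac12$, the local lemma applies to every
finite subfamily. For finite $\Lambda$ it gives the lower bound
$\exp(-\eps^c|\Lambda|)$, which passes to the whole family by monotone
convergence.

For $\Lambda=\Z$ take $h_x$ uniform in $B_x$. The complements of the events $Q$ are
closed, and any finitely many of them have a common point in the compact set
$\prod_xB_x$. Hence all of them have a common point there.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:infinite} and
\ref{thm:cone}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound on the probability is Proposition~\ref{prop:measure}. Let
$h\in\Omega_\Lambda$. By Lemma~\ref{lem:good}, Proposition~\ref{prop:kam} applies at
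every step. Put $Y_j=e^{A_{j-1}}\cdots e^{A_0}$, and let $U_j$ be the propagator of
$D_j+F_j$. Then
\[
U_\Lambda(t,\theta)=Y_j(\theta+t\omega)^*\,U_j(t,\theta)\,Y_j(\theta).
\]
Recall that $\Lambda$ is finite. By (\ref{eq:plain}), $Y_j$ converges uniformly on a
complex neighbourhood of $\T^\nu$ to a limit $Y$, which is unitary for real
$\theta$, and $F_j\to0$. By (\ref{eq:E}), the sums $E_I=\sum_jE^j_I$ converge and
obey the stated bound. This proves (i).

For (ii), fix $\theta$. For a family $\mathbf O=(O_J)$ of operators supported in
intervals $J$, put $|\mathbf O|_a=\sum_Je^{a|J|}\|O_J\|$. By (\ref{eq:plain}) and
Lemma~\ref{lem:sum},
\[
\big|[A_j(\theta),\mathbf O]\big|_{a-\delta}\le\frac2{e\delta}\,e^{-m_j}|\mathbf O|_a
\qquad(0<\delta<a\le2).
\]
We sum the exponential series as in the proof of Proposition~\ref{prop:kam}, with
a total loss $2^{-j-1}$ in $a$. This gives
\[
\big|e^{\pm\ad A_j(\theta)}\mathbf O-\mathbf O\big|_{a-2^{-j-1}}
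\le2^{j+3}e^{-m_j}|\mathbf O|_a\qquad(1\le a\le2).
\]
The losses add up to at most $1$, and $\prod_j(1+2^{j+3}e^{-m_j})\le1+\eps^c$. Hence
both $Y_jOY_j^*$ and $Y_j^*OY_j$ have the form $O+\sum_{J\supset I}O_J$, with
\[
\sum_Je^{|J|}\|O_J\|\le\eps^ce^{2|I|}\|O\| .
\]
Only finitely many $J$ occur, so the same holds for $Y$, by passing to a
subsequence. If $J\supset I$ is not contained in the $\rho$-neighbourhood of $I$,
then $|J|>|I|+\rho$. This proves the first claim in (ii). The second follows from
$|J|\ge|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
By Proposition~\ref{prop:measure} we may choose $h\in\Omega_\Z\cap\prod_xB_x$. By
Lemma~\ref{lem:good}, the preceding proof applies to every interval $\Lambda$. Put
$\tilde n_x(\theta)=Y(\theta)^*n_xY(\theta)$. Then (i) gives
\[
U_\Lambda(t,\theta)^*\,\tilde n_x(\theta+t\omega)\,U_\Lambda(t,\theta)
=\tilde n_x(\theta),
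\]
and (ii) gives $\|\tilde n_x(\theta)-n_x\|\le e\,\eps^c$. These two facts imply
(\ref{eq:noheat}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We use localised stretches as bottlenecks, following \cite{AGKMD,DGHP}. Let
$\ell=\lfloor\frac12\eps^{-c}\ln N\rfloor$. The interval $[1,N-1]$ contains
$\lfloor(N-1)/\ell\rfloor$ disjoint intervals $J$ of $\ell$ sites. The events
$h_J\in\Omega_J$ are independent, and each has probability at least $N^{-1/2}$. By
the Borel--Cantelli lemma, almost surely one of them occurs for every large $N$.

Fix such a $J$, and let $Y$ and $D$ be given by Theorem~\ref{thm:main} for the chain
$J$. Then $U_\Lambda(t,\theta)=Y(\theta+t\omega)^*U'(t,\theta)Y(\theta)$, where $U'$
is the propagator of
\[
H'(\theta)=D+Y(\theta)\big(H_\Lambda(\theta)-H_J(\theta)\big)Y(\theta)^* .
\]
Since $Y$ commutes with $O$ and $O'$, we may replace $U_\Lambda$ by $U'$ in the
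commutator.

A term of $H_\Lambda-H_J$ is either disjoint from $J$, and then unchanged by $Y$, or
its interval $I$ contains an endpoint of $J$. We modify $H'$ in two ways. We omit
the terms of the latter type, and the terms of $D$, whose intervals have more than
$\ell/8$ sites. We replace each remaining conjugated term by its normalised partial
trace onto the $\lfloor\ell/8\rfloor$-neighbourhood of $I$. By (i) and (ii), the
resulting Hermitian operator $H''(\theta)$ satisfies
\[
\|H'(\theta)-H''(\theta)\|\le C(M)\,\ell\,e^{-\ell/8}.
\]

Let $H_-$ be the sum of the terms of $H''$ whose intervals begin to the left of the
centre of $J$, and let $H_+=H''-H_-$. The non-diagonal terms penetrate $J$ by at
most $\ell/4$, and the diagonal terms inside $J$ have at most $\ell/8$ sites.
Therefore $H_-(\theta)$ commutes with $H_+(\theta')$ for all $\theta,\theta'$.
Moreover, $H_+$ commutes with $O$ and $H_-$ commutes with $O'$. So the evolution of
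$O$ under $H''$ commutes with $O'$ at all times. By Duhamel's formula, the
commutator to be estimated has norm at most
\[
4C(M)\,|t|\,\ell\,e^{-\ell/8}\|O\|\|O'\|\le|t|\,N^{-\eps^{-c}/20}\|O\|\|O'\|
\]
for large $N$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

If $V$ does not depend on $\theta$, Theorem~\ref{thm:main} recovers
\cite[Theorem 1]{DGHP}, with quasi-locality expressed in a slightly different form.
The driven case is not a special case of the static one. The operator
$-i\omega\cdot\partial_\theta$ is unbounded and is shared by all sites, and each
transition acquires the infinite family of denominators $\omega\cdot k+\Delta E$.
In our scheme this costs only powers of $m_j$ in Lemma~\ref{lem:one}. These are
harmless because the marks of step $j$ have density $O(1/m_j)$. This is why the
number of frequencies affects $\eps_\star$ but not $c$.

The proof differs from that of \cite{DGHP} in three respects. First, the scale of a
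term is measured by the thickened set of reversed spins, rather than by its order
in perturbation theory. A diagonal term then has an empty record, so the
renormalised energies return to the denominators without any loss in their decay
rate. Second, diagrams and their equivalence classes are replaced by packings. A
packing is described by three words and sparse further data, however many scales
it contains. Third, no Jacobian has to be estimated. Once the nodes are split into a
bounded number of colours, their weights can be integrated one at a time.

Finally, the smallness threshold is far from realistic. We have also used
analyticity in time, so kicked and piecewise constant drives are not covered.
Whether typical infinite chains are localised for $\nu\le2$, as predicted in
\cite{ADH,LCC}, is not decided by our method, which avoids resonant regions
altogether.

\section*{Appendix A. Expansion of an inverse denominator}

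\begin{lem}\label{lem:inverse}
Let $(l,l')$ range over a rectangle in $\Z^2$ with lower left corner $(0,0)$, and let
\[
d_{l,l'}=d+\sum_{i\le l,\ i'\le l'}e_{i,i'}
\]
be complex numbers with $|d_{l,l'}|\ge\delta$, where $0<\delta\le1$. Suppose that
$|e_{l,l'}|\le t_{l,l'}$ and $\sum e^{a(l+l')}t_{l,l'}\le B$, with $a\ge0$. Then the
numbers {\rm(\ref{eq:g})} satisfy $|g_{l,l'}|\le\delta^{-3}\hat g_{l,l'}$, where
$\hat g$ depends only on the family $t$, and
\[
\sum_{l,l'}e^{a(l+l')}\hat g_{l,l'}\le2(1+B)^2 .
\]
\end{lem}

\begin{proof}
Put $t'_l=\sum_{l'}t_{l,l'}$ and $t''_{l'}=\sum_lt_{l,l'}$. Raising the first index
from $l-1$ to $l$ changes $d$ by at most $t'_l$. Raising the second from $l'-1$ to
$l'$ changes it by at most $t''_{l'}$. So we may take $\hat g_{0,0}=1$, and
$\hat g_{l,0}=t'_l$, $\hat g_{0,l'}=t''_{l'}$ for $l,l'\ge1$. For $l,l'\ge1$ we also
have
\[
g_{l,l'}=-\frac{e_{l,l'}}{d_{l,l'}d_{l-1,l'}}
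+\big(d_{l,l'-1}-d_{l-1,l'-1}\big)
\Big(\frac1{d_{l,l'-1}d_{l-1,l'-1}}-\frac1{d_{l,l'}d_{l-1,l'}}\Big).
\]
The last bracket has modulus at most $2t''_{l'}\delta^{-3}$, so we take
$\hat g_{l,l'}=t_{l,l'}+2t'_lt''_{l'}$. The weighted sum is at most $1+3B+2B^2$.
\end{proof}

\section*{Appendix B. Sums over overlapping intervals}

\begin{lem}\label{lem:sum}
Let $P_I,Q_I\ge0$ be indexed by intervals, put $|P|=\sup_x\sum_{I\ni x}P_I$, and
define $|Q|$ likewise. For $\delta>0$ set
\[
K_I=e^{-\delta|I|}\sum_{I_1\cap I_2\ne\emptyset,\ I_1\cup I_2=I}P_{I_1}Q_{I_2}.
\]
Then
\[
\sup_x\sum_{I\ni x}K_I\le\frac2{e\delta}\,|P|\,|Q|,\qquad
\sum_IK_I\le\frac1{e\delta}\,|P|\sum_IQ_I .
\]
\end{lem}

\begin{proof}
For fixed $I_2$, the sum of $P_{I_1}$ over the intervals meeting $I_2$ is at most
$|I_2|\,|P|$. Moreover $|I_2|\,e^{-\delta|I_1\cup I_2|}\le1/(e\delta)$. This gives the
second inequality, and also bounds the part of the first sum in which $x\in I_2$.
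The part in which $x\in I_1$ is symmetric.
\end{proof}

\end{document}
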